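\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bg}{\boldsymbol{g}}

\title{Comparing Gradual Mechanisms\\ by the Dominance of Truth-telling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Wang and Zheng characterize the dominance of truth-telling in a gradual mechanism by transforming it into the direct mechanism. We extend their theorem to a complete comparison of any two gradual mechanisms. A mechanism $G'$ implements in dominant strategies every social choice function that $G$ does if and only if $G$ can be transformed into $G'$ in two phases. The first lets agents distinguish plays that no unilateral deviation in $G'$ connects. The second asks more, tells less, and rearranges moves. If $G$ is timeable, there is a chain of transformations none of which loses a social choice function; without timeability, this can fail as soon as there are three agents. Among the mechanisms that implement the same social choice functions in dominant strategies, an essentially unique one is the most informative. These results extend to deviations by coalitions of any size. We apply them to aggregate feedback and to auctions with one-dimensional values.

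\medskip
\noindent\textbf{Keywords:} dominant strategy, gradual mechanism, transformations on game forms, information disclosure, timeability, clock auction
\end{abstract}

\section{Introduction}

A planner who collects private information over several rounds must decide what to ask, in which order, and what to tell the agents along the way. These decisions affect incentives. An agent who hears about earlier reports can reward or punish them, so truth-telling need not be dominant even when the social choice function (SCF) is strategy-proof. \citet{WZ} study this problem for \textit{gradual mechanisms}, in which agents narrow down their types step by step. They reduce every such mechanism to the direct mechanism by basic transformations, and they characterize incentive compatibility by a condition on the transformations that change what an agent is told.

Often the planner is choosing between two dynamic procedures, and the direct mechanism is not one of them. Suppose that three voters report binary types in turn. In one procedure, voter 2 hears the first report and voter 3 hears the tally of the first two. In another, voter 2 hears nothing and voter 3 hears both reports. Neither procedure is more informative than the other. Yet whatever the SCF and the preferences, truth-telling is dominant in the second procedure whenever it is dominant in the first.

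We say that $G'$ \textit{subsumes} $G$ if every SCF that $G$ implements with truth-telling dominant is also so implemented by $G'$. This paper shows that a short list of transformations accounts for every instance of subsumption.

Section \ref{sec:frame} sets up the model, Section \ref{sec:char} states the characterizations, Section \ref{sec:app} applies them, and Section \ref{sec:con} concludes. Formal definitions of the transformations and all proofs are in the appendices.

\medskip
\noindent\textit{Outline of characterizations.}
A \textit{concealing chain} is a sequence of steps each of which appends a question, merges information sets, or rearranges moves. Theorem \ref{thm:conceal} determines when such a chain leads from one mechanism to another, and characterizes incentive compatibility along it.

Concealing chains do not explain the voting example, in which voter 3 learns more. The missing step is an \textit{idle} disclosure, which divides an information set into parts that no unilateral deviation connects. Theorem \ref{thm:main}, the main result, states that $G'$ subsumes $G$ if and only if $G'$ is reached from $G$ by disclosures that are idle with respect to the deviations of $G'$, followed by a concealing chain. The two mechanisms may have different trees and may elicit different information.

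One would also like each mechanism in the chain to subsume the one before it. This can be arranged when $G$ is \textit{timeable}, meaning that its information sets can be assigned consistent dates, and also when there are two agents. With three or more agents it cannot be arranged in general, even if one allows every transformation that affects one agent at a time (Proposition \ref{prop:counter}). No such obstacle arises for mechanisms that subsume each other. Theorem \ref{thm:equiv} shows that they are linked by rearrangements and idle disclosures, and that their class has a most informative member.

\medskip
\noindent\textit{Comparison with \citet{WZ}.}
The model, the coalescing and illuminating transformations, and the incentive-preservation condition are taken from their paper. Their Theorem 1 says that a gradual mechanism implementing a strategy-proof SCF is incentive compatible if and only if all illuminations are incentive-preserving in some chain of splittings, coalescings and inverse illuminations that ends at the direct mechanism. Apart from the choice of incentive-neutral steps, this is the case of our Theorem \ref{thm:conceal} in which the target is direct and only individuals deviate. They also establish how incentive compatibility changes at a single step. What we add is the converse, that chains of such steps exhaust all comparisons valid for every SCF, together with the canonical form and the extension to coalitions.

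\medskip
\noindent\textit{Sketch of applications.}
When agents move in simultaneous rounds, publishing any statistic that responds to each unilateral change has the same effect on dominance as publishing every action. Thus aggregate-demand feedback and full bid feedback in a clock auction support the same SCFs in dominant strategies. We also prove a version of the main theorem in which only single-item auction rules are considered.

\medskip
\noindent\textit{Other related literature.}
Theorem \ref{thm:main} has the form of the comparison of experiments in \citet{Blackwell}: an order defined by performance in all problems coincides with an order defined by transformations. \citet{Thompson} and \citet{ER} characterize by transformations the games that share a reduced normal form. \citet{BLM} show that coalescing and interchanging characterize behavioral equivalence of game structures, and we borrow their method of reduction to a canonical tree. Our equivalence is coarser than theirs, since an idle disclosure creates new reduced strategies. \citet{Mackenzie} refines information sets to prove a revelation principle for obvious dominance \citep{Li}, and \citet{MZ} give sufficient conditions for dominance in menu mechanisms. \citet{NS} order mechanisms on a common tree by the fineness of their information sets. Timeability is studied by \citet{JSC}, whose device of a hidden order of moves appears in our counterexample.

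\section{Framework}\label{sec:frame}

\subsection{Environments}

Fix a set $N=\{1,\dots,n\}$ of agents, with $n\ge2$, and finite non-empty type spaces $\Theta_i$ with product $\Theta$. An \textit{environment} consists of a finite outcome set $X$ and, for each type $\theta_i$, a complete and transitive preference $R(\theta_i)$ on $X$ with strict part $P(\theta_i)$. An SCF is a map $f:\Theta\to X$.

Fix also $k\in\{1,\dots,n\}$. A \textit{coalition} is a non-empty set of at most $k$ agents. The case $k=1$ is that of \citet{WZ}, and it is the case we have in mind in informal discussion.

\subsection{Gradual Mechanisms}

\begin{definition}
A gradual mechanism is a finite game tree with information sets, with perfect recall, possibly simultaneous moves, and no chance moves, in which each history $h$ carries a set $\Theta(h)=\prod_i\Theta_i(h)$. The initial history carries $\Theta$. The actions of an agent $i$ who is active at $h$ form a partition of $\Theta_i(h)$ into at least two blocks, and the block she chooses replaces $\Theta_i(h)$ at the next history. The sets of inactive agents do not change. The mechanism implements $f$ if $f$ is constant on $\Theta(z)$ for every terminal history $z$; this constant is then the outcome at $z$.
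\end{definition}

From now on, ``mechanism'' means gradual mechanism.\footnote{We depart from the conventions of \citet{WZ} in two ways. The outcome function is left out, so that one mechanism can be used for many SCFs. We also have no degenerate moves at the initial history; interchanging takes over their role.} The \textit{path} of $\theta\in\Theta$ consists of the histories $h$ with $\theta\in\Theta(h)$, and it ends at a terminal history $z(\theta)$. Strategies are pure. A strategy is \textit{unconditional} for $\theta_i$ if it picks the action containing $\theta_i$ whenever there is one.

\begin{definition}
A mechanism is incentive compatible for $f$ if it implements $f$ and the following never occurs: for some coalition $M$, types $\theta_M$ and strategies $s_{-M}$, some $s_M$ yields an outcome that every $\theta_j$, $j\in M$, strictly prefers to the outcome of unconditional strategies for $\theta_M$.
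\end{definition}

For $k=1$, this says that truth-telling is weakly dominant.

\begin{definition}
$G'$ subsumes $G$ if, in every environment, $G'$ is incentive compatible for every SCF for which $G$ is. Two mechanisms are equivalent if each subsumes the other.
\end{definition}

A mechanism is \textit{timeable} if its information sets can be given dates $\tau(\cdot)\in\mathbb R$ such that $\tau(\bh)<\tau(\bh')$ whenever a history in $\bh$ strictly precedes a history in $\bh'$. For example, a mechanism is timeable if each agent knows the current round when she moves.

\subsection{Preliminary Results}

Let $\bh$ be an information set of agent $i$. Its actions form a partition $A$ of a set $\Theta_i(\bh)$. Its \textit{event} is $E=\bigcup_{h\in\bh}\Theta_{-i}(h)$, and its \textit{query} is $(i,A,E)$. The path of $\theta$ meets $\bh$ exactly when $\theta$ lies in $\Theta(\bh)=\Theta_i(\bh)\times E$. The information set, or its query, \textit{separates} two types of $i$ if they lie in different blocks of $A$. Predecessors and successors of an information set always mean information sets of the same agent.

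For histories $h$ and $h'$, let $D_G(h,h')$ be the set of agents who take different actions at a common information set on the way to $h$ and on the way to $h'$. These are the agents who must change strategy to turn one play into the other. Put $D_G(\theta,\theta')=D_G(z(\theta),z(\theta'))$. Then
\begin{equation}\label{eq:D}
i\in D_G(\theta,\theta')\iff
\begin{array}{l}\text{some query $(i,A,E)$ of $G$ separates $\theta_i$ and $\theta_i'$}\\ \text{and has $\theta_{-i},\theta'_{-i}\in E$.}\end{array}
\end{equation}
We write $D_G\subseteq D_{G'}$ if the inclusion holds at every pair of type profiles. For $k=1$, the next result restates Proposition 2 of \citet{WZ} without strategies.

\begin{proposition}\label{prop:ic}
A mechanism $G$ implementing $f$ is incentive compatible for $f$ if and only if, whenever a coalition $M$ contains $D_G(\theta,\theta')$, some $j\in M$ has $f(\theta)\,R(\theta_j)\,f(\theta')$.
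\end{proposition}

\begin{proposition}\label{prop:sub}
$G'$ subsumes $G$ if and only if
\begin{equation}\label{eq:sub}
|D_{G'}(\theta,\theta')|\le k\ \Longrightarrow\ D_G(\theta,\theta')\subseteq D_{G'}(\theta,\theta')\qquad\text{for all }\theta,\theta'\in\Theta.
\end{equation}
\end{proposition}

The proof of necessity uses just one environment, with private goods and single-minded agents. Subsumption in that environment therefore implies subsumption in all of them.

\section{Characterizations}\label{sec:char}

Our running example has $k=1$ and three voters with types $0$ and $1$, who report in the order $1,2,3$. Three mechanisms share this tree.
\begin{center}
\begin{tabular}{c|ccc}
 & voter 2 is told & voter 3 is told & $D((0,1,0),(1,0,1))$\\ \hline
$G^1$ & the first report & the tally & $\{1,3\}$\\
$G^2$ & nothing & the tally & $\{1,2,3\}$\\
$G^3$ & nothing & both reports & $\{1,2\}$
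\end{tabular}
\end{center}

\subsection{Basic Transformations}

We describe four transformations here and define them in Appendix \ref{app:trans}.

\subsubsection{Appending, Coalescing and Interchanging}

\textit{Appending} (APP) tells one agent that a particular terminal history has been reached and asks her one more question. A splitting in the sense of \citet{WZ} amounts to several APPs whose new information sets are then merged.

\textit{Coalescing} (COA) combines two successive questions to an agent who learns nothing between them. \textit{Interchanging} (INT) makes a move simultaneous with the preceding round when the mover learns nothing about that round. Both go back to \citet{Thompson}.

\subsubsection{Illuminating}

\textit{Illuminating} (ILL) divides an information set $\bh$ of agent $i$ into non-empty parts $\bh^1$ and $\bh^2$, and divides its successors accordingly. It \textit{cuts} the pair $(\theta,\theta')$ if one of the two paths meets $\bh^1$ and the other meets $\bh^2$.

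\begin{proposition}\label{prop:effect}
The transformations act on $D$ as follows.
\begin{enumerate}
\item[(i)] A COA or an INT leaves $D$ unchanged.
\item[(ii)] An APP for agent $i$ at $z$ adds $i$ to $D(\theta,\theta')$ if $\theta,\theta'\in\Theta(z)$ and the new question separates $\theta_i$ and $\theta_i'$.
\item[(iii)] An ILL for agent $i$ removes $i$ from $D(\theta,\theta')$ if it cuts $(\theta,\theta')$.
\end{enumerate}
In (ii) and (iii), $D$ changes at some pair, and there are no changes other than those stated.
\end{proposition}

An ILL for agent $i$ in $G$ is \textit{incentive-preserving} for $f$ if, for every pair $(\theta,\theta')$ that it cuts and every coalition $M\not\ni i$ with $D_G(\theta,\theta')\subseteq M\cup\{i\}$, some $j\in M$ has $f(\theta)\,R(\theta_j)\,f(\theta')$. For $k=1$ this is the condition of \citet{WZ}. The next notion involves neither an SCF nor preferences.

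\begin{definition}
An ILL is idle for a mechanism $G'$ if $|D_{G'}(\theta,\theta')|>k$ for every pair that it cuts. It is idle if it is idle for the mechanism to which it is applied.
\end{definition}

\begin{proposition}\label{prop:idle}
Suppose that an ILL with parts $\bh^1,\bh^2$ turns $G$ into $G^*$. Then $G$ subsumes $G^*$, and the following are equivalent:
(a) the ILL is idle;
(b) $|D_G(h^1,h^2)|>k$ for all $h^1\in\bh^1$ and $h^2\in\bh^2$;
(c) $G^*$ subsumes $G$.
\end{proposition}

In $G^2$, letting voter 3 distinguish the histories $(0,1)$ and $(1,0)$ is idle, because both earlier voters must change strategy to turn one into the other. In $G^1$ it is not idle, because voter 2 may plan to contradict voter 1.

\subsection{Comparing Two Mechanisms}

A \textit{concealing step} is an APP, an inverse ILL, a COA, an INT, or the inverse of a COA or an INT. A \textit{concealing chain} is a finite, possibly empty, sequence of concealing steps.

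\begin{theorem}\label{thm:conceal}
A concealing chain leads from $G$ to $G'$ if and only if $D_G\subseteq D_{G'}$. Given any such chain and any SCF $f$ that $G$ implements, $G$ is incentive compatible for $f$ if and only if $G'$ is incentive compatible for $f$ and every ILL reversed in the chain is incentive-preserving for $f$.
\end{theorem}

The direct mechanism has $D(\theta,\theta')=\{i:\theta_i\neq\theta_i'\}$, the largest possible value. It can therefore be reached from every mechanism, which is the case treated by \citet{WZ}. In the example, no concealing chain leads from $G^1$ to $G^3$, so a further step is needed to compare them.

\begin{theorem}\label{thm:main}
For any two gradual mechanisms $G$ and $G'$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G'$ subsumes $G$.
\item[(b)] $G$ can be transformed into $G'$ by a sequence of ILLs that are idle for $G'$, followed by a concealing chain.
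\end{enumerate}
If $G$ is timeable or $k\ge n-1$, they are also equivalent to the following.
\begin{enumerate}
\item[(c)] $G$ can be transformed into $G'$ by a sequence of concealing steps and idle ILLs.
\end{enumerate}
\end{theorem}

In (c), each step is justified without reference to the target, and each mechanism subsumes its predecessor. The chain $G^1\to G^2\to G^3$ is of this kind. Taking the same two steps in the opposite order gives a chain as in (b).

To obtain (c), we go through the information sets of $G$ by date. Once all earlier movers have been deprived of information that they lack in $G'$, a disclosure that is idle for $G'$ is idle in the current mechanism too. Without dates, two agents may block each other, in that the information of each can be changed only after the information of the other. The next result shows that this happens for every $n$ and $k$ not covered by the theorem.

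\begin{proposition}\label{prop:counter}
Let $k\le n-2$. There are type spaces and mechanisms $G,G'$ such that $G'$ subsumes $G$, but there is no finite sequence from $G$ to $G'$ in which each mechanism subsumes its predecessor and differs from it in the queries of at most one agent. In particular, (a) does not imply (c).
\end{proposition}

\subsection{Saturation}

A mechanism is \textit{saturated} if it admits no idle ILL. By Proposition \ref{prop:idle}, this means that every information set is connected when its histories $h,h'$ are joined whenever $|D_G(h,h')|\le k$. An ILL keeps the tree and increases the number of information sets. Hence repeated idle ILLs lead from any $G$ to a saturated mechanism, which we call a \textit{saturation} of $G$.

\begin{theorem}\label{thm:equiv}
Two gradual mechanisms are equivalent if and only if they are linked by COAs, INTs, idle ILLs, and their inverses. Two equivalent saturated mechanisms are linked by COAs, INTs, and their inverses alone. A concealing chain leads from a saturated mechanism to every mechanism equivalent to it.
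\end{theorem}

Thus a planner can make idle disclosures in any order and always arrives, up to rearranging moves, at the same mechanism. No equivalent mechanism is more informative, even on a different tree. In the example, $G^3$ is the saturation of $G^2$.

\section{Applications}\label{sec:app}

\subsection{An Application to Aggregate Feedback}

Let $G$ be a mechanism whose information sets are singletons. Agents may move simultaneously, but they see all earlier rounds. Let $G'$ have the same tree, with a public announcement after each round, and suppose that histories in one information set of $G'$ have the same sequence of announcements. The announcements are \textit{sensitive} if, at each history, distinct action profiles that differ for at most $k$ agents lead to different announcements.

\begin{proposition}\label{prop:agg}
If the announcements are sensitive, then $G$ and $G'$ are equivalent.
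\end{proposition}

\citet{Ausubel} formulates his clock auction under several information rules, including full and aggregate bid information. \citet{MNO} study how aggregate feedback simplifies reasoning in that auction. When bidders name quantities simultaneously, aggregate demand is sensitive for $k=1$. So if truth-telling is not dominant under full feedback, hiding individual bids behind their sum never makes it dominant, whatever the allocation and payment rules. Aggregation can help against coalitions: for $k=2$, the table in Section \ref{sec:char} and Proposition \ref{prop:sub} show that $G^3$ does not subsume $G^2$.

\subsection{An Application to One-Dimensional Values}

A planner who knows the environment can make more comparisons. Let $k=1$ and $\Theta_i=\{1,\dots,m\}$. An \textit{auction rule} assigns to each profile winning probabilities $p_i\geq0$ with $\sum_ip_i\le1$ and payments $t_i\in\mathbb R$. Bidder $i$'s payoff is $p_i\theta_i-t_i$. A mechanism is \textit{ordered} if its actions are intervals and each terminal history carries a single profile. A pair $(\theta,\theta')$ is \textit{marginal} in $G'$ if $D_{G'}(\theta,\theta')=\{j\}$ and $|\theta_j-\theta_j'|=1$ for some $j$.

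\begin{proposition}\label{prop:auction}
Let $G$ and $G'$ be ordered. Then $G'$ is incentive compatible for every auction rule for which $G$ is if and only if $G$ can be transformed into $G'$ by ILLs that cut no pair marginal in $G'$, followed by a concealing chain.
\end{proposition}

For instance, when two bidders report in turn, telling the second the parity of the first report rules out the same auction rules as telling her the report itself.

\section{Conclusion}\label{sec:con}

Basic transformations describe all comparisons of gradual mechanisms that hold for every SCF, and they yield a most informative representative of each equivalence class. Some questions remain open. We have not treated chance moves or arbitrary fixed preference domains. Also, the intermediate mechanisms in Theorem \ref{thm:main}(c) need not be timeable, and we do not know whether they can be chosen to be when both ends of the chain are.

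\appendix
\section{The Basic Transformations}\label{app:trans}

When a subtree is copied, each copied decision node stays in the information set of its original unless we say otherwise. A history at which nobody remains active is skipped. A query is determined by its actions and by the profiles whose paths meet its information set, so queries not mentioned below are unchanged. In particular, each transformation changes the queries of at most one agent.

\medskip\noindent\textit{Appending.} Take a terminal history $z$, an agent $i$, and a partition $A$ of $\Theta_i(z)$ with at least two blocks. Agent $i$ now chooses from $A$ at the information set $\{z\}$. This adds the query $(i,A,\Theta_{-i}(z))$.

\medskip\noindent\textit{Coalescing.} Let $\bh$ and $\bar\bh$ have queries $(i,A,E)$ and $(i,\bar A,E)$, where $\bar A$ partitions a block $B\in A$. At $\bh$, replace the action $B$ by the blocks of $\bar A$. After such a block $C$, play follows a copy of the subtree that followed $B$, with the move at $\bar\bh$ deleted and only the continuation after $C$ kept. The two queries are replaced by $(i,(A\setminus\{B\})\cup\bar A,E)$.

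Conversely, at any information set we may \textit{group} at least two but not all of the actions into one. The choice within the group is made immediately afterwards, at new nodes that form one information set. This is an inverse COA.

\medskip\noindent\textit{Interchanging.} Let $i$ be inactive at a non-terminal history $h$ whose immediate successors all lie in one information set $\bh$ of $i$. Agent $i$ now makes this choice at $h$, together with the agents active there, and $h$ replaces its immediate successors in $\bh$. Play continues as before, with her later move deleted and only the chosen continuation kept. No query changes.

\medskip\noindent\textit{Illuminating.} Divide an information set $\bh$ into non-empty parts $\bh^1$ and $\bh^2$. Divide each successor of $\bh$ into the histories that follow $\bh^1$ and those that follow $\bh^2$, discarding an empty part.

Conversely, suppose that two information sets of an agent have the same actions, and have either the same immediate predecessor or no predecessor. We may \textit{merge} them and leave all other information sets as they are. Perfect recall is preserved, and this is an inverse ILL.

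\section{Proofs}

\subsection{Proofs for Section \ref{sec:frame}}

\begin{lemma}\label{lem:basic}
In any mechanism the following hold.
\begin{enumerate}
\item[(i)] If $\bh$ is a predecessor of $\bh'$ for agent $i$, then $\Theta_i(\bh')$ lies in an action of $\bh$, and the event of $\bh'$ lies in that of $\bh$. Distinct information sets of $i$ have disjoint events if they have the same $\Theta_i(\cdot)$ or separate the same two types.
\item[(ii)] For $M\subseteq N$, we have $D(h,h')\subseteq M$ if and only if there are strategy profiles that agree outside $M$ and whose plays pass through $h$ and $h'$, respectively.
\item[(iii)] If the paths of $\theta$ and $\theta'$ differ, every agent who acts differently at their last common history is in $D(\theta,\theta')$. Hence $D(\theta,\theta')=\varnothing$ if and only if $z(\theta)=z(\theta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By perfect recall, every path that meets $\bh'$ has met $\bh$ and taken the same action there. This gives the first claim. If two sets as in the second claim had intersecting events, some path would meet both. The types remaining at the later set would then lie in a single action of the earlier one, which is impossible in either case.

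(ii) A play passes through $h$ exactly when each agent's strategy prescribes the actions that she takes on the way to $h$. Agent $i$'s prescriptions for $h$ and for $h'$ are compatible exactly when $i\notin D(h,h')$.

(iii) At the last common history, each active agent is in the same information set on both paths, and at least one of them acts differently.
\end{proof}

By (i), distinct information sets have distinct queries, and an information set $\bh$ of $i$ precedes another one $\bh'$ exactly when $\Theta(\bh')\subsetneq\Theta(\bh)$. We may therefore identify information sets across mechanisms by their queries.

\begin{proof}[Proof of Proposition \ref{prop:ic}]
Suppose that $D_G(\theta,\theta')\subseteq M$ and that $f(\theta')\,P(\theta_j)\,f(\theta)$ for all $j\in M$. By Lemma \ref{lem:basic}(ii), there are profiles $s,s'$ that agree outside $M$ and lead to $z(\theta)$ and $z(\theta')$. Replacing $s_M$ by unconditional strategies for $\theta_M$ does not change the first play, so incentive compatibility fails.

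Conversely, take a violation of incentive compatibility by $M$ with types $\theta_M$. The truthful play ends at a history carrying some profile $\theta$ that extends $\theta_M$. Let $\theta'$ be any profile carried by the end of the deviating play. Then $D_G(\theta,\theta')\subseteq M$, and the stated condition fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Assume \eqref{eq:sub}. Then $D_{G'}(\theta,\theta')=\varnothing$ implies $D_G(\theta,\theta')=\varnothing$, so $G'$ implements every SCF that $G$ does. Every requirement of Proposition \ref{prop:ic} for $G'$ is also one for $G$. Hence $G'$ subsumes $G$.

Now suppose that $|D_{G'}(\theta,\theta')|\le k$ and $i\in D_G(\theta,\theta')\setminus D_{G'}(\theta,\theta')$. Since $n\ge2$, there is a coalition $M\supseteq D_{G'}(\theta,\theta')$ with $i\notin M$. Let $X=\prod_j2^{\Theta_j}$, and give type $a$ of agent $j$ utility one if $a\in x_j$ and zero otherwise. Take terminal histories in $G$, and let $z=z(\theta)$ and $z'=z(\theta')$; these are distinct. Define $f_j(\eta)=\Theta_j(z(\eta))$, except that for each $j\in M$ we remove $\theta_j$ at $z$ and add $\theta_j$ at $z'$.

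Every $\theta_j$ with $j\in M$ strictly prefers $f(\theta')$ to $f(\theta)$, so $G'$ is not incentive compatible for $f$. Clearly $G$ implements $f$. Suppose that a coalition $L\supseteq D_G(\eta,\eta')$ has $\eta_j\in f_j(\eta')\setminus f_j(\eta)$ for all $j\in L$. Then $z(\eta)=z$, $L\subseteq M$, and $\eta_L=\theta_L$. Since $i\notin L$, we have $z(\eta')\ne z'$. Thus for each $j\in L$, the type $\theta_j$ lies in both $\Theta_j(z(\eta))$ and $\Theta_j(z(\eta'))$, and so $j\notin D_G(\eta,\eta')$. It follows that $D_G(\eta,\eta')=\varnothing$ and $f(\eta)=f(\eta')$, a contradiction. So $G$ is incentive compatible for $f$.
\end{proof}

\subsection{Proofs for Section \ref{sec:char}}

We use Proposition \ref{prop:sub} without further mention.

\begin{proof}[Proof of Proposition \ref{prop:effect}]
Parts (i) and (ii) follow from \eqref{eq:D} and Appendix \ref{app:trans}. For a COA, note that the new query separates exactly the pairs of types that one of the two old queries separates.

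For (iii), first let the pair be cut. Agent $i$ acts identically on the two paths before $\bh$, and after the ILL the paths share none of her information sets from then on. Now let the pair be uncut. If both paths meet $\bh$, they meet the same part of it, and hence the same part of any successor that both meet. Otherwise no divided information set is met by both. In either case $D$ is unchanged. Finally, $D$ changes at any cut pair for which $\bh$ separates $\theta_i$ and $\theta_i'$, and such a pair exists.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:idle}]
Since $D_{G^*}\subseteq D_G$, the mechanism $G$ subsumes $G^*$. Let the ILL be for agent $i$. For $h^1\in\bh^1$ and $h^2\in\bh^2$, the set $M=D_G(h^1,h^2)=D_{G^*}(h^1,h^2)$ omits $i$, by perfect recall. A pair whose paths pass through $h^1$ and $h^2$ has $M\subseteq D_{G^*}(\theta,\theta')\subseteq D_G(\theta,\theta')$. So (b) implies (a) and (c).

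Suppose instead that $|M|\le k$ for some $h^1,h^2$. Lemma \ref{lem:basic}(ii) in $G$ gives a cut pair with $D_G(\theta,\theta')\subseteq M$, so (a) fails. Apply the same lemma in $G^*$, and let the common strategy of $i$ take different actions at $\bh^1$ and $\bh^2$. This gives a pair with $D_{G^*}(\theta,\theta')\subseteq M$ and $i\in D_G(\theta,\theta')$, so (c) fails.
\end{proof}

Lemmas \ref{lem:resched}--\ref{lem:settle} construct the concealing chains.

\begin{lemma}\label{lem:resched}
Two mechanisms with the same queries are linked by INTs and their inverses.
\end{lemma}

\begin{proof}
Call $i$ \textit{ready} at $h$ if some query $(i,A,E)$ has $\bigcup A=\Theta_i(h)$ and $\Theta_{-i}(h)\subseteq E$. This query is unique by Lemma \ref{lem:basic}(i). An active agent is ready, with the query of her current information set.

Suppose that some agent $i$ is ready but inactive at some history $h$, and choose such a pair with $h$ as deep as possible. Every path through $h$ meets the information set $\bh$ of the query. It cannot do so before $h$, since $\Theta_i(h)$ would then be a proper subset of $\bigcup A$. Hence $h$ is not terminal. Agent $i$ is ready with the same query at every immediate successor of $h$. By the choice of $h$ she is active there, so all these successors lie in $\bh$, and an INT applies.

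Consider the sum, over all profiles $\theta$ and all information sets met by the path of $\theta$, of the depth at which the set is met. Each INT lowers this sum. After finitely many INTs, the active agents at every history are exactly the ready ones. Such a mechanism is determined by its queries, by recursion from the initial history. Both mechanisms thus lead to the same one.
\end{proof}

For a partition $A$ and a set $C$, let $A|_C=\{B\cap C:B\in A\}\setminus\{\varnothing\}$. Call a partition \textit{proper} if it has at least two blocks.

Let $\bh$ be an information set of a mechanism $\Gamma$, with query $(i,A,E)$, and let $Q$ be a proper partition of $\Theta_i(\bh)$. Define $\Gamma[\bh,Q]$ as follows. Immediately before each $h\in\bh$, insert a node at which $i$ alone chooses from $Q$. These nodes form one information set. After $C\in Q$, play follows a copy of the subtree at $h$ in which the actions of $i$ are intersected with $C$. Empty actions are deleted with their continuations, and moves with one action left are skipped. The copied nodes of $i$ form information sets according to their original information set and $C$. Those of other agents stay in their original information sets.

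On the path of any profile, the other agents meet the same information sets as before, and $i$ remembers $C$ as well as her remaining moves. So $\Gamma[\bh,Q]$ is a gradual mechanism. Its queries arise from those of $\Gamma$ by adding $(i,Q,E)$ and replacing each query $(i,A',E')$ of $\bh$ or of a successor of $\bh$ by
\begin{equation}\label{eq:restrict}
(i,A'|_C,E')\qquad\text{for those $C\in Q$ such that $A'|_C$ is proper.}
\end{equation}

\begin{lemma}\label{lem:advance}
A concealing chain leads from $\Gamma$ to $\Gamma[\bh,Q]$.
\end{lemma}

\begin{proof}
We use induction on $|\Theta_i(\bh)|$. Take in turn each $B\in A$ such that $Q|_B$ is proper, and do the following.
\begin{enumerate}
\item For each immediate successor $\bg$ of $\bh$ after the action $B$, apply the induction hypothesis to $\bg$ and $Q|_B$.
\item At each terminal history at which the last move of $i$ was $B$ at $\bh$, append the question $Q|_B$.
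\item The immediate successors of $\bh$ after $B$ now all have the actions $Q|_B$, and their events partition $E$. Merge them, and coalesce the result into $\bh$.
\end{enumerate}
After this, the actions at $\bh$ are the non-empty sets $B\cap C$ with $B\in A$ and $C\in Q$. The queries of the original successors of $\bh$ have been replaced as in \eqref{eq:restrict}; for a successor after an action $B$ that lies within one block of $Q$, this replacement changes nothing. Finally, for each $C\in Q$ such that $A|_C$ is proper, group the actions in $A|_C$. The result has the same queries as $\Gamma[\bh,Q]$, and Lemma \ref{lem:resched} completes the chain.
\end{proof}

Fix a target $G'$. An information set of $\Gamma$ with query $(i,A,E)$ is \textit{covered} if any two types that it separates are separated by a query $(i,Q,F)$ of $G'$ with $E\subseteq F$. By \eqref{eq:D} and the disjointness in Lemma \ref{lem:basic}(i),
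\begin{equation}\label{eq:cover}
D_\Gamma\subseteq D_{G'}\iff\text{every information set of $\Gamma$ is covered.}
\end{equation}

A \textit{marking} of $\Gamma$ is an injective map $\varphi$ from some of its information sets, called \textit{settled}, to information sets of $G'$, such that
\begin{enumerate}
\item[(M1)] $\varphi(\bh)$ has the same agent and actions as $\bh$, and its event contains that of $\bh$;
\item[(M2)] every predecessor of a settled set is settled.
\end{enumerate}
Settled sets are covered. The \textit{weight} of a marking is the sum of $|\Theta(\bh)|$ over settled $\bh$. By injectivity, it is at most the sum of $|\Theta(\bg)|$ over all information sets $\bg$ of $G'$. A marking is \textit{dated} if the unsettled sets can be given dates that increase strictly along every path, as in the definition of timeability.

\begin{lemma}\label{lem:settle}
Let $\Gamma$ be marked, and let $\bh$ be an unsettled, covered information set whose predecessors are settled. Then a concealing chain leads from $\Gamma$ to a mechanism $\Gamma^*$ that has a marking of larger weight and satisfies $D_{\Gamma^*}\subseteq D_\Gamma\cup D_{G'}$. If the old marking is dated, so is the new one.
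\end{lemma}

\begin{proof}
Let $\bh$ have query $(i,A,E)$, and put $B=\Theta_i(\bh)$. We first find an information set $\bg$ of $G'$ whose query $(i,Q,F)$ has $\bigcup Q=B$ and $E\subseteq F$. Choose types $a,b$ separated by $\bh$, an information set $\bg'$ of $G'$ that separates them and whose event contains $E$, and some $e\in E$. The path of $(a,e)$ in $G'$ meets $\bg'$.

If $B=\Theta_i$, let $\bg$ be the first information set of $i$ on this path. Otherwise $\bh$ has a settled immediate predecessor $\boldsymbol p$. By (M1), the path meets $\varphi(\boldsymbol p)$ and takes the action $B$ there. As $a,b\in B$, it meets $\bg'$ later. Let $\bg$ be the next information set of $i$ after $\varphi(\boldsymbol p)$ on the path. In both cases $\Theta_i(\bg)=B$, and $\bg$ equals or precedes $\bg'$, so its event contains $E$.

By Lemma \ref{lem:advance}, pass to $\Gamma[\bh,Q]$. By (M2), the queries of settled sets do not change. Let $\bh^*$ be the new information set with query $(i,Q,E)$. If $\bg$ is not yet in the image of $\varphi$, settle $\bh^*$ by putting $\varphi(\bh^*)=\bg$.

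Otherwise $\bg=\varphi(\bh^{**})$ for some settled $\bh^{**}$. If $B=\Theta_i$, neither $\bh^*$ nor $\bh^{**}$ has a predecessor. If $B\neq\Theta_i$, each has a settled immediate predecessor. The image of this predecessor has $B$ as an action and shares a path with $\bg$, so it is the immediate predecessor of $\bg$. By injectivity, $\bh^*$ and $\bh^{**}$ have the same immediate predecessor. In both cases we merge them and map the union to $\bg$.

We obtain a marking whose weight is larger by $|B||E|$. The settled set mapped to $\bg$ is covered, and each query in \eqref{eq:restrict} separates only types that were already separated with the same event. Hence $D_{\Gamma^*}\subseteq D_\Gamma\cup D_{G'}$. Each unsettled set of $\Gamma^*$ consists of nodes, or copies of nodes, from one unsettled set of $\Gamma$. Their order along paths is unchanged, so dates can be inherited.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conceal}]
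By Proposition \ref{prop:effect}, a concealing step can only enlarge $D$. Conversely, let $D_G\subseteq D_{G'}$. Start from $\Gamma=G$ with the empty marking, and repeat the following two operations. Both preserve $D_\Gamma\subseteq D_{G'}$.

If some information set is unsettled, choose one with no unsettled predecessor. It is covered by \eqref{eq:cover}, and we apply Lemma \ref{lem:settle}.

If all are settled, suppose that for some terminal history $z$ of $\Gamma$, the set $\Theta(z)$ is not contained in the set carried by any terminal history of $G'$. Let $g$ be the last history of $G'$ with $\Theta(z)\subseteq\Theta(g)$. Some agent $i$ who is active at $g$ has actions $Q$ such that $Q|_{\Theta_i(z)}$ is proper. Append this question at $z$. The new information set is covered, and we apply Lemma \ref{lem:settle} to it.

The weight rises each time, so the process stops. At that point every information set is settled, and every terminal set of $\Gamma$ lies in one of $G'$. Fix $\theta$ and $i$. Let $\bh_1,\dots,\bh_r$ be the information sets of $i$ on the path of $\theta$ in $\Gamma$, let $B_1,\dots,B_r$ be her actions there, and put $B_0=\Theta_i$. By (M1), the path of $\theta$ in $G'$ meets each $\varphi(\bh_l)$, where $i$ refines $B_{l-1}$ to $B_l$. These are therefore her first $r$ moves in $G'$. She has no further move, because $B_r$ is contained in her terminal set in $G'$. So whenever the path of $\theta$ meets $\bg$ in $G'$, it meets $\varphi^{-1}(\bg)$ in $\Gamma$. It follows that $\Gamma$ and $G'$ have the same queries, and Lemma \ref{lem:resched} completes the chain.

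For the second assertion, every mechanism in the chain implements $f$, by Lemma \ref{lem:basic}(iii). We apply Propositions \ref{prop:ic} and \ref{prop:effect} at each step. COAs and INTs do not change $D$. An APP changes $D$ only at pairs with the same value of $f$, where the requirement of Proposition \ref{prop:ic} holds trivially. An ILL for agent $i$ adds requirements only for cut pairs and coalitions without $i$, and together these say that the ILL is incentive-preserving.
\end{proof}

The next lemma recovers information from incentives.

\begin{lemma}\label{lem:key}
Let $G'$ subsume $\Gamma$. If no ILL of an information set $\bh$ of $\Gamma$ is idle for $G'$, then $\bh$ is covered.
\end{lemma}

\begin{proof}
Let $\bh$ have query $(i,A,E)$ and separate $a$ and $b$. For $e\in E$, the pair $((a,e),(b,e))$ has $i\in D_\Gamma$ and $D_{G'}\subseteq\{i\}$, so $i\in D_{G'}$. Hence a unique information set $q(e)$ of $G'$ separates $a$ and $b$ and has $e$ in its event. We must show that $q$ is constant on $E$.

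\medskip\noindent\textit{Step 1: $q$ is constant on $\Theta_{-i}(h)$ for each $h\in\bh$.}
Let $e,e'\in\Theta_{-i}(h)$ differ only for agent $j$. If $q(e)\ne q(e')$, the pair $((a,e),(b,e'))$ has $D_{G'}\subseteq\{j\}$ and $i\in D_\Gamma$, contrary to subsumption. As $\Theta_{-i}(h)$ is a product set, the claim follows. Write $q(h)$ for the common value.

\medskip\noindent\textit{Step 2: if $h\in\bh$, $\theta\in\Theta(h)$, $\eta_i\in\Theta_i(\bh)$ and $D_{G'}(\theta,\eta)\subseteq\{i\}$, then $\eta\in\Theta(h)$.}
Otherwise the paths of $\theta$ and $\eta$ in $\Gamma$ part before $h$. Every action of $i$ on the way to $h$ contains $\eta_i$, so some other agent acts differently where they part. This agent is in $D_\Gamma(\theta,\eta)$, contrary to subsumption.

\medskip\noindent\textit{Step 3: if $h,h'\in\bh$, $\theta\in\Theta(h)$, $\theta'\in\Theta(h')$ and $|D_{G'}(\theta,\theta')|\le k$, then $q(h)=q(h')$.}
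Suppose not. Take profiles $s,s'$ in $G'$ that agree outside $D_{G'}(\theta,\theta')$ and generate the paths of $\theta$ and $\theta'$. Let $\hat s_i$ play unconditionally for $b$ at $q(h')$ and its successors, and unconditionally for $a$ elsewhere. The play of $(\hat s_i,s_{-i})$ is the path of some $\eta$, where we may take $\eta_i=b$ if the play meets $q(h')$ and $\eta_i=a$ if it does not. Obtain $\eta'$ from $(\hat s_i,s'_{-i})$ in the same way.

By Step 2, $\eta\in\Theta(h)$ and $\eta'\in\Theta(h')$. The event of $q(h')$ therefore contains $\eta'_{-i}$ but not $\eta_{-i}$. Since $\eta_i,\eta_i'\in\{a,b\}$, the second play meets $q(h')$ and the first does not. So $\eta_i=a$ and $\eta_i'=b$, whence $i\in D_\Gamma(\eta,\eta')$. But agent $i$ uses the same strategy in both plays of $G'$, so $D_{G'}(\eta,\eta')\subseteq D_{G'}(\theta,\theta')\setminus\{i\}$. This contradicts subsumption.

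\medskip
If $q$ were not constant on $\bh$, we could divide $\bh$ into one level set of $q$ and the rest. By Step 3, this ILL would be idle for $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{(b) implies (a).} Take a pair with $|D_{G'}(\theta,\theta')|\le k$. The ILLs do not cut it, and the concealing steps can only enlarge $D(\theta,\theta')$. This gives \eqref{eq:sub}.

\textit{(a) implies (b).} Apply ILLs that are idle for $G'$ until none is left, and call the result $\Gamma$. Since $D_\Gamma\subseteq D_G$, the mechanism $G'$ subsumes $\Gamma$. Lemma \ref{lem:key} and \eqref{eq:cover} give $D_\Gamma\subseteq D_{G'}$, and Theorem \ref{thm:conceal} supplies the concealing chain.

\textit{(c) implies (a)} by Propositions \ref{prop:effect} and \ref{prop:idle}.

\textit{(a) implies (c) if $k\ge n-1$.} The inclusion in \eqref{eq:sub} holds whenever $D_{G'}(\theta,\theta')\ne N$, and it is trivial otherwise. So Theorem \ref{thm:conceal} applies.

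\textit{(a) implies (c) if $G$ is timeable.} We maintain a mechanism $\Gamma$ that is subsumed by $G'$ and has a dated marking $\varphi$. Start from $G$ with the empty marking. While some information set is unsettled, let $\bh$ be one with the earliest date. Every information set, of any agent, that is met strictly before a history in $\bh$ is then settled.

If no ILL of $\bh$ is idle for $G'$, then $\bh$ is covered by Lemma \ref{lem:key}, and we apply Lemma \ref{lem:settle}. The result $\Gamma^*$ is subsumed by $G'$, because $D_{\Gamma^*}\subseteq D_\Gamma\cup D_{G'}$.

Otherwise, apply an ILL of $\bh$ that is idle for $G'$, with parts $\bh^1$ and $\bh^2$. It shrinks $D$, and by (M2) it divides only unsettled sets, whose parts inherit their dates. We claim that this ILL is idle. If not, there are $h^1\in\bh^1$ and $h^2\in\bh^2$ such that $M=D_\Gamma(h^1,h^2)$ has at most $k$ members. For $l=1,2$, choose a strategy profile $s^l$ in $G'$ that prescribes at $\varphi(\bg)$ the action taken at $\bg$, for every information set $\bg$ met strictly before $h^l$. Since $\varphi$ is injective, this is possible, and $s^1$ and $s^2$ can be chosen to agree outside $M$. Let the play of $s^l$ be the path of $\theta^l$ in $G'$.

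We show that $\theta^l\in\Theta(h^l)$ by induction along the histories of $\Gamma$ leading to $h^l$. Let $g$ strictly precede $h^l$, and suppose that $\theta^l\in\Theta(g)$. Let $j$ be active at $g$, with information set $\bg$. By (M1), the path of $\theta^l$ in $G'$ meets $\varphi(\bg)$. Hence $\theta^l_j$ lies in the action that $s^l$ prescribes there, which is the action leading toward $h^l$. This completes the induction. The ILL thus cuts $(\theta^1,\theta^2)$, although $D_{G'}(\theta^1,\theta^2)\subseteq M$. This contradiction proves the claim.

Each use of Lemma \ref{lem:settle} raises the weight. An ILL keeps the weight and the tree, so only finitely many occur in a row. The process therefore stops, with every information set settled. Then $D_\Gamma\subseteq D_{G'}$, and Theorem \ref{thm:conceal} completes the chain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
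Each agent $r\in\{1,2\}$ has a type $(c_r,x_r)\in\{0,1\}^2$; we write $r'$ for the other of these two agents. Agents $3,\dots,k+2$, the \textit{senders}, have types in $\{0,1\}$. Any remaining agents have one type and never move. Let $y$ be the common type of the senders if they agree, and let $y=*$ otherwise.

The two mechanisms share a tree. At the initial history, the senders report their types and agents 1 and 2 report $c_1$ and $c_2$. If $c_1=c_2$, agent 1 is the \textit{leader} and agent 2 the \textit{follower}; otherwise the roles are reversed. Then the leader reports her second coordinate $x$, and finally the follower reports hers. At her second move, agent $r$ knows only $c_r$ and a message. In both mechanisms the message is $*$ if $y=*$. For fixed $r$ and $c_r$, her other nodes are $L_y$, where she leads, and $F_{yx}$, where she follows a report $x$. The messages there are as follows.
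\[
\begin{array}{c|cccccc}
 & L_0&L_1&F_{00}&F_{01}&F_{10}&F_{11}\\ \hline
G&\alpha&\gamma&\alpha&\beta&\beta&\alpha\\
G'&0&0&0&0&1&1
\end{array}
\]

\noindent\textit{Claim 1: $G'$ subsumes $G$, and $D_G\ne D_{G'}$.}
An agent lies in $D_G(\theta,\theta')\setminus D_{G'}(\theta,\theta')$ exactly when she is some $r\in\{1,2\}$ who has the same $c_r$ and different $x_r$ in the two profiles, and whose two nodes are $\{L_0,F_{11}\}$, $\{F_{00},F_{11}\}$ or $\{F_{01},F_{10}\}$. Such pairs exist. For each of them, all $k$ senders are in $D_{G'}(\theta,\theta')$. So is $r'$: in the first case she changes $c_{r'}$, and in the other two she leads on both paths, receives message $0$, and changes $x$. Thus $|D_{G'}(\theta,\theta')|>k$, and \eqref{eq:sub} holds.

\medskip\noindent\textit{Claim 2: $G$ is saturated.}
We have $D_G(L_0,F_{00})=\{r'\}$. Both $D_G(F_{00},F_{11})$ and $D_G(F_{01},F_{10})$ consist of the senders alone, since the leader receives different messages on the two paths. With message $*$, a follower node and the leader node with the same senders' reports have $D_G=\{r'\}$, and two leader nodes differ only in the senders' reports. The remaining information sets are singletons. So every information set is connected.

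\medskip\noindent\textit{Claim 3: suppose that $\Gamma$ subsumes $G$, that $G'$ subsumes $\Gamma$, and that $D_\Gamma$ and $D_G$ differ at most in the membership of one agent $i$. Then $D_\Gamma=D_G$.}
Consider an ILL of an information set $\bh$ of $i$ in $G$. By Claim 2 and Proposition \ref{prop:idle}, its parts contain histories with $|D_G(h^1,h^2)|\le k$. Apply Lemma \ref{lem:basic}(ii), letting the common strategy of $i$ be unconditional for a type in $\Theta_i(\bh)$. This gives a cut pair with $\theta_i=\theta_i'$ and $|D_G(\theta,\theta')|\le k$. Since $\theta_i=\theta_i'$, the sets $D_\Gamma$ and $D_G$ agree at this pair, so the ILL is not idle for $\Gamma$. By Lemma \ref{lem:key} with target $\Gamma$, every information set of $i$ in $G$ is covered. Hence $D_G\subseteq D_\Gamma$.

Now suppose that $r\in D_\Gamma(\theta,\theta')\setminus D_G(\theta,\theta')$. Then $r\in\{1,2\}$, her types $\theta_r$ and $\theta_r'$ differ only in $x_r$, and she receives different messages on the two paths in $G$. Some query of $\Gamma$ separates $\theta_r$ and $\theta_r'$ and has $\theta_{-r}$ and $\theta'_{-r}$ in its event. By \eqref{eq:cover} and Lemma \ref{lem:basic}(i), this event contains the entire events of both messages.

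The events of any two messages in $G$ contain profiles $e$ and $e'$, respectively, that differ for at most $k$ agents and give $r$ different messages in $G'$. For $\alpha,\beta$ use $F_{00},F_{10}$. For $\alpha,\gamma$ use $F_{11},L_1$. For $\beta,\gamma$ use $F_{10},L_1$. If one message is $*$, then $k\ge2$, and we change one sender's type in any profile for the other message. The pair $((\theta_r,e),(\theta_r',e'))$ then has $|D_{G'}|\le k$ and $r\in D_\Gamma\setminus D_{G'}$. This contradicts the assumption that $G'$ subsumes $\Gamma$, and proves Claim 3.

\medskip
In a sequence as in the proposition, every mechanism subsumes $G$ and is subsumed by $G'$. By Claim 3 and induction, all of them have the same $D$ as $G$. This contradicts Claim 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
COAs, INTs and idle ILLs link equivalent mechanisms, by Propositions \ref{prop:effect} and \ref{prop:idle}.

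Let $G$ be saturated and equivalent to $G'$. Every ILL in $G$ cuts a pair with $|D_G(\theta,\theta')|\le k$. Since $G$ subsumes $G'$, this pair also has $|D_{G'}(\theta,\theta')|\le k$. So no ILL in $G$ is idle for $G'$. Lemma \ref{lem:key} gives $D_G\subseteq D_{G'}$, and Theorem \ref{thm:conceal} gives a concealing chain from $G$ to $G'$.

If $G'$ is also saturated, then $D_G=D_{G'}$ by symmetry. APPs and inverse ILLs strictly enlarge $D$, so the chain contains neither. Finally, any two equivalent mechanisms have equivalent saturations, and these are linked as just shown.
\end{proof}

\subsection{Proofs for Section \ref{sec:app}}

\begin{proof}[Proof of Proposition \ref{prop:agg}]
If the paths of $\theta$ and $\theta'$ coincide, then $D_G(\theta,\theta')=D_{G'}(\theta,\theta')=\varnothing$. Otherwise $D_G(\theta,\theta')$ consists of the agents who act differently at the last common history. So $D_G\subseteq D_{G'}$ by Lemma \ref{lem:basic}(iii), and $G'$ subsumes $G$. If there are at most $k$ such agents, the announcements after that history differ. The paths then share no later information set in $G'$, and $D_{G'}(\theta,\theta')=D_G(\theta,\theta')$. Hence $G$ subsumes $G'$.
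\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:auction}]
``Marginal'' will mean marginal in $G'$. We show that each side of the proposition is equivalent to
\begin{equation}\label{eq:marg}
D_G(\theta,\theta')\subseteq D_{G'}(\theta,\theta')\quad\text{for every marginal pair.}
\end{equation}

\noindent\textit{Auction rules.} Assume \eqref{eq:marg}, and let $G$ be incentive compatible for an auction rule. Fix $j$ and $s_{-j}$ in $G'$, and let $\theta^v$ be the profile reached when $j$ plays unconditionally for $v$. Every strategy of $j$ reaches one of these profiles, and each pair $(\theta^v,\theta^{v+1})$ is marginal. Let $\Delta p$ and $\Delta t$ be the changes in $p_j$ and $t_j$ from $\theta^v$ to $\theta^{v+1}$. Proposition \ref{prop:ic} for $G$ gives $v\Delta p\le\Delta t\le(v+1)\Delta p$, and so $\Delta p\ge0$. As in the usual single-crossing argument, the payoff of value $w$ at $\theta^v$ is then nondecreasing in $v$ up to $w$ and nonincreasing afterwards. Hence $G'$ is incentive compatible.

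Suppose instead that \eqref{eq:marg} fails at a marginal pair with $D_{G'}(\theta,\theta')=\{j\}$. Put $p_i(\eta)=\eta_i/(nm)$ and $t_i(\eta)=\eta_i^2/(2nm)$. A bidder of value $\eta_i$ loses $(\eta_i-\eta_i')^2/(2nm)$ when $\eta$ is replaced by $\eta'$. Now raise $t_j(\theta)$ and lower $t_j(\theta')$, each by $1/(3nm)$. Among replacements that change a bidder's own report, the only profitable one is that of $\theta$ by $\theta'$ for bidder $j$. In an ordered mechanism, distinct profiles with $D\subseteq\{i\}$ differ in the value of $i$. By Proposition \ref{prop:ic}, $G$ is incentive compatible for this rule and $G'$ is not.

\medskip\noindent\textit{Transformations.} A chain as in the proposition implies \eqref{eq:marg}, by Proposition \ref{prop:effect}. Conversely, assume \eqref{eq:marg}, and apply ILLs that cut no marginal pair until none is left. The result $\Gamma$ is ordered and satisfies \eqref{eq:marg}. By Theorem \ref{thm:conceal}, it suffices to show that each information set $\bh$ of $\Gamma$, with query $(i,A,E)$, is covered.

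First let $a$ and $b$ be consecutive values separated by $\bh$. We follow the proof of Lemma \ref{lem:key} and check that only marginal pairs are needed.
\begin{itemize}
\item The map $q$ is defined because $G'$ elicits all values.
\item In Step 1, change one value by one unit at a time. This connects the product of intervals $\Theta_{-i}(h)$, and the pair that gives the contradiction is marginal.
\item In Step 2, the profiles $\theta$ and $\eta$ belong to one sequence $(\theta^v)$ for bidder $i$, as constructed above. Move from $\theta$ to $\eta$ along it, staying in the interval $\Theta_i(\bh)$, and apply the argument to each marginal pair in turn.
\item Step 3 is needed only for marginal $(\theta,\theta')$, say with $D_{G'}(\theta,\theta')=\{j\}$. If $j=i$, then $h=h'$ by Step 2. Otherwise take $s_j$ and $s_j'$ unconditional for $\theta_j$ and $\theta_j'$. The pair $(\eta,\eta')$ is then marginal.
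\end{itemize}
A non-constant $q$ would thus give an ILL that cuts no marginal pair. So $q$ is constant on $E$.

Now let $a<b$ be any values separated by $\bh$. Then $\bh$ separates some consecutive $a',b'\in[a,b]$. Let $\bg$ be an information set of $G'$ that separates $a'$ and $b'$ and whose event contains $E$. Among $\bg$ and its predecessors, let $\bg^0$ be the last one with $a,b\in\Theta_i(\bg^0)$. Suppose that one action of $\bg^0$ contained both $a$ and $b$. Being an interval, it would contain $a'$ and $b'$. Then $\bg^0\neq\bg$ and this action would lead toward $\bg$, contrary to the choice of $\bg^0$. So $\bg^0$ separates $a$ and $b$, and its event contains $E$ by Lemma \ref{lem:basic}(i). Hence $\bh$ is covered.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ausubel(2004)]{Ausubel}
Ausubel, L. M. (2004). An efficient ascending-bid auction for multiple objects. \textit{American Economic Review} 94, 1452--1475.

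\bibitem[Battigalli et al.(2020)]{BLM}
Battigalli, P., P. Leonetti, and F. Maccheroni (2020). Behavioral equivalence of extensive game structures. \textit{Games and Economic Behavior} 121, 533--547.

\bibitem[Blackwell(1953)]{Blackwell}
Blackwell, D. (1953). Equivalent comparisons of experiments. \textit{Annals of Mathematical Statistics} 24, 265--272.

\bibitem[Elmes and Reny(1994)]{ER}
Elmes, S. and P. J. Reny (1994). On the strategic equivalence of extensive form games. \textit{Journal of Economic Theory} 62, 1--23.

\bibitem[Jakobsen et al.(2015)]{JSC}
Jakobsen, S. K., T. B. S{\o}rensen, and V. Conitzer (2015). Timeability of extensive-form games. arXiv:1502.03430.

\bibitem[Li(2017)]{Li}
Li, S. (2017). Obviously strategy-proof mechanisms. \textit{American Economic Review} 107, 3257--3287.

\bibitem[Mackenzie(2020)]{Mackenzie}
Mackenzie, A. (2020). A revelation principle for obviously strategy-proof implementation. \textit{Games and Economic Behavior} 124, 512--533.

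\bibitem[Mackenzie and Zhou(2022)]{MZ}
Mackenzie, A. and Y. Zhou (2022). Menu mechanisms. \textit{Journal of Economic Theory} 204, 105511.

\bibitem[Miyashita et al.(2026)]{MNO}
Miyashita, M., Y. Nakamura, and N. Okamoto (2026). Contingent reasoning and the design of simple auctions. arXiv:2612.30863.

\bibitem[Nagel and Saitto(2025)]{NS}
Nagel, L. and R. Saitto (2025). As-if dominant strategy mechanisms. Working paper.

\bibitem[Thompson(1952)]{Thompson}
Thompson, F. B. (1952). Equivalence of games in extensive form. RAND Research Memorandum RM-759.

\bibitem[Wang and Zheng(2025)]{WZ}
Wang, W. and Z. Zheng (2025). On the dominance of truth-telling in gradual mechanisms. arXiv:2501.08802, version of May 2026.

\end{thebibliography}
\end{document}
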